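\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Bir}{Bir}
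\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the volume growth of K\"ahler moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactifiability conjecture predicts that balls in the K\"ahler moduli space of a Calabi-Yau threefold have at most Euclidean volume growth. Assuming the cone conjecture and the existence of good minimal models, we determine the exact order of growth in every dimension. The exponent is the greatest length of a tower of fibrations along which the Picard number is additive. For threefolds the growth is at most linear unless the Picard number is three. The cone conjecture need not be assumed for very general favourable toric hypersurfaces and complete intersections. We also obtain an asymptotic formula for the number of polarizations of bounded volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

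This paper concerns the size of the K\"ahler moduli space of a Calabi-Yau variety. Let $(X,\Delta)$ be a $\Q$-factorial klt Calabi-Yau pair of dimension $n\geq 2$ and Picard number $\rho$. We treat two cases together:
\begin{enumerate}
\item[(A)] $\K$ is the ample cone and $\Gamma$ is the image of $\Aut(X,\Delta)$ in $\mathrm{GL}(N^1(X)_\R)$;
\item[(M)] $\K$ is the interior of the movable cone and $\Gamma$ is the image of $\PsAut(X,\Delta)$.
\end{enumerate}
The Hessian of $-\log\vol$ is called the Hodge metric on $\K$. The K\"ahler moduli space is
\[
\M=\K_1/\Gamma,\qquad \K_1=\{x\in\K\mid \vol(x)=1\}.
\]
It has dimension $\rho-1$. Let $V(R)$ be the volume of the ball of radius $R$ about a fixed point of $\M$.

For a Calabi-Yau threefold, the space $\K_1$ in case (M) parametrizes the vector multiplet moduli of M-theory on $X$ \cite{Wit96}. Delgado, van de Heisteeg, Raman, Torres, Vafa and Xu \cite{D+24} proposed that moduli spaces in quantum gravity, taken modulo dualities, have at most Euclidean volume growth. They call this property compactifiability. With $\Bir(X)$ as the group of dualities, their proposal specializes to the following statement.

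\begin{conjecture}\label{conj}
Let $X$ be a Calabi-Yau threefold. In case (M), we have $V(R)=O(R^{\rho-1+\epsilon})$ for every $\epsilon>0$.
\end{conjecture}

The cones are discussed in Section \ref{sec:prelim}, and the distance and measure on $\M$ are made precise in Section \ref{sec:metric}.

For moduli of complex structures the corresponding question is settled, since the Weil-Petersson volume is finite \cite{LS06}. On the K\"ahler side the volume can be infinite, and the metric is usually neither complete nor locally symmetric. Its curvature was studied in \cite{Wil04}. For threefolds, points at infinite distance were related to fibrations in \cite{LLW22}. The relevance of the Morrison-Kawamata cone conjecture to the large-scale geometry of $\M$ was pointed out in \cite{BCLR21}. That conjecture asserts that $\overline{\K}\cap\Eff(X)$ has a rational polyhedral fundamental domain for $\Gamma$. It is known, for instance, for surfaces \cite{Tot10}, for abelian varieties \cite{PS12} and, given good minimal models, for rationally connected pairs \cite{Xu26}. Outside the locally symmetric case and individual examples, we are not aware of an earlier determination of the order of $V(R)$, or of a criterion for $\M$ to have finite volume.

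We show that the growth is governed by a special class of fibrations. A \emph{model} is $X$ itself in case (A), and any small $\Q$-factorial modification of $X$ in case (M). A \emph{contraction} is a surjective morphism $X'\to Y$ with connected fibers from a model to a normal projective variety of positive dimension. We call it \emph{split} if $\dim Y<n$ and
\[
\rho(X)=\rho(Y)+\rho(X'_\eta),
\]
where $X'_\eta$ is the generic fiber. Let $r\geq 0$ be the greatest length of a tower
\begin{equation}\label{eq:tower}
X'\to Y_r\to\cdots\to Y_1,\qquad n>\dim Y_r>\cdots>\dim Y_1>0,
\end{equation}
in which every $X'\to Y_i$ is a split contraction. Then $r\leq\min(n,\rho)-1$.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a $\Q$-factorial klt Calabi-Yau pair, in case (A) or (M).
\begin{enumerate}
\item There is a constant $c>0$ such that $V(R)\geq cR^r$ for $R\gg0$.
\item Suppose that the cone conjecture holds for $\K$ and that good minimal models exist in dimension $n$. Then there is a constant $C$ such that
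\[
cR^r\leq V(R)\leq CR^r\qquad (R\gg 0).
\]
In particular, $\M$ has finite volume if and only if there is no split contraction.
\item If $r=n-1$, then $\rho=n$.
\end{enumerate}
\end{theorem}

Good minimal models exist in dimension at most three. Hence a Calabi-Yau threefold satisfying the cone conjecture satisfies Conjecture \ref{conj} in a much stronger form: $V(R)=O(R)$ if $\rho\neq3$, and $V(R)=O(R^2)$ if $\rho=3$.

The same estimates solve a counting problem. Finiteness of the set of polarizations of a given degree modulo automorphisms is known for abelian varieties \cite{NN81}, K3 surfaces \cite{Ste85} and Calabi-Yau threefolds \cite{Sze99}, and now in all dimensions \cite{Ser26}. We determine how this number grows. Let $N(B)$ be the number of $\Gamma$-orbits of integral classes $x\in\K$ with $\vol(x)\leq B$. Put
\[
a=\max_{X'\to Y}\frac{\rho(Y)}{\dim Y},
\]
the maximum being taken over all contractions, including isomorphisms. Let $b$ be the greatest length of a tower of contractions $X'\to Y_b\to\cdots\to Y_1$ with $\rho(Y_b)>\cdots>\rho(Y_1)$ in which every $Y_i$ attains this maximum.

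\begin{theorem}\label{thm:count}
Under the assumptions of Theorem \ref{thm:main} (2), there is a constant $c'>0$ such that
\[
N(B)\sim c'B^a(\log B)^{b-1}\qquad (B\to\infty).
\]
\end{theorem}

For the standard constructions of Calabi-Yau manifolds, the cone conjecture can be removed from the assumptions by applying \cite{Xu26} to the universal family.

\begin{theorem}\label{thm:zero}
Assume that good minimal models exist in all dimensions. Let $T$ be a rationally connected $\Q$-factorial projective variety with Gorenstein canonical singularities. Let $E$ be a globally generated vector bundle on $T$ with $\det E\simeq\omega_T^{-1}$, and let $X$ be the zero locus of a very general section. Suppose that $X$ is smooth and connected of dimension $n\geq2$, and that $N^1(T)_\R\to N^1(X)_\R$ is surjective. Then, in both cases (A) and (M),
\[
V(R)\asymp R^r\qquad\text{and}\qquad N(B)\sim c'B^a(\log B)^{b-1}.
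\]
In particular, Conjecture \ref{conj} holds for $X$ when $n=3$.
\end{theorem}

The surjectivity condition is usually called favourability. The theorem covers the very general member of every favourable family of anticanonical threefolds attached to a four-dimensional reflexive polytope, and of every favourable family of Calabi-Yau complete intersections in a product of projective spaces.

We do not prove Conjecture \ref{conj} for an arbitrary threefold: there it remains conditional on the cone conjecture. The existence of good minimal models in all dimensions was announced in 2026; see \cite{LA26} and the introduction of \cite{Xu26}. We keep it as an explicit hypothesis wherever it is used.

The paper is arranged as follows. In Section \ref{sec:prelim} we use Shokurov polytopes, as in \cite{LZ22}, to cover $\K$ modulo $\Gamma$ by finitely many cones of semiample classes. Section \ref{sec:metric} estimates distances on such a cone. Section \ref{sec:growth} estimates the volume form and proves Theorem \ref{thm:main}. Theorem \ref{thm:count} is proved in Section \ref{sec:count}, and Theorem \ref{thm:zero} in Section \ref{sec:zero}.

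\section{Preliminaries}\label{sec:prelim}

We work over $\C$. A klt Calabi-Yau pair is a projective klt pair $(X,\Delta)$ with $K_X+\Delta\equiv0$. We say that good minimal models exist in dimension $d$ if every projective lc pair of dimension at most $d$ with pseudo-effective log canonical divisor has one. We write $f\lesssim g$ if $f\leq Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $X$, on the base point, and on a fixed finite set of divisors.

\subsection{Models and contractions}

Strict transform identifies $N^1(X')_\R$ with $N^1(X)_\R$ for every model $X'$, and preserves volumes. By \cite{BCHM10}, the chambers $\Nef(X')\cap\K$ form a locally finite cover of $\K$. On the chamber of $X'$ we have $\vol(x)=x^n$, computed on $X'$. The function $\vol$ is $C^1$ on the big cone \cite{BFJ09}. A rational class is called semiample if it contains a semiample $\Q$-divisor.

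For a contraction $f\colon X'\to Y$ we regard $N^1(Y)_\R$ as a subspace of $N^1(X)_\R$. It is contained in
\[
W_f=\{\beta\in N^1(X)_\R\mid \beta\text{ is numerically trivial on a general fiber of }f\}.
\]
If $f$ is birational, then $W_f=N^1(X)_\R$. In general $W_f$ is the kernel of the restriction to $N^1(X'_\eta)_\R$, and this restriction is surjective because $X'$ is $\Q$-factorial. So $f$ is split if and only if $\dim Y<n$ and $W_f=N^1(Y)_\R$.

\subsection{Semiample coverings}

\begin{definition}
A \emph{semiample covering} is a finite collection of cones whose $\Gamma$-translates cover $\K$, each cone being generated by finitely many classes that are semiample on one model.
\end{definition}

The next proposition is essentially contained in the work of Li and Zhao \cite{LZ22}, who observed that it is enough to find a covering polyhedral cone inside the effective cone. Its assumption follows from the cone conjecture for $\K$.

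\begin{proposition}\label{prop:cover}
Assume that good minimal models exist in dimension $n$. If there is a polyhedral cone $\Pi\subset\Eff(X)$ with $\Gamma\cdot\Pi\supset\K$, then there is a semiample covering. Moreover, a semiample covering in case (M) yields one in case (A).
\end{proposition}

\begin{proof}
After enlarging $\Pi$, we may take it to be rational. A rational class which is effective and nef on a model is semiample there, by the assumption on good minimal models. We use the following two forms of Shokurov's theorems, proved in \cite[\S2.3]{LZ22}.

First, $\Pi\cap\Nef(X)$ is rational polyhedral. This settles case (A).

Second, $\Pi$ is a finite union of relatively open rational polyhedral cones, on each of which the weak log canonical models of $(X,\Delta+\epsilon D)$ do not depend on the effective divisor $D$, for $0<\epsilon\ll1$. If one of these cones meets $\K$, then it contains a class that is nef on some model $X'$. This $X'$ is a weak log canonical model for that class, so the closure of the cone lies in $\Nef(X')$. These closures form a semiample covering in case (M).

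For the last assertion, let the cones $\sigma_i\subset\Nef(X_i)$ form a semiample covering in case (M). For each $i$ such that $\Nef(X_i)$ is a translate of $\Nef(X)$, fix $\gamma_i$ with $\gamma_i\Nef(X)=\Nef(X_i)$. If $x$ is ample and $\gamma x\in\sigma_i$, then $\gamma\Nef(X)=\Nef(X_i)$. Hence $\gamma_i^{-1}\gamma$ preserves the ample cone and comes from $\Aut(X,\Delta)$. So the cones $\gamma_i^{-1}\sigma_i$ form a semiample covering in case (A).
\end{proof}

\subsection{The Siegel property}

We need the following form of Looijenga's Siegel property \cite[Theorem 3.8]{Loo14}. It does not require the cone conjecture, and we include a short proof.

\begin{lemma}\label{lem:siegel}
For a rational polyhedral cone $\Pi\subset\overline{\K}$, the set
$S=\{\gamma\in\Gamma\mid \gamma\Pi\cap\Pi\cap\K\neq\emptyset\}$
is finite.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of integral linear forms that are positive on $\overline{\K}\setminus\{0\}$. For $x\in\K$, only finitely many $\xi\in\Lambda$ have $\xi(x)$ below a given bound. Let $\Lambda(x)\neq\emptyset$ be the set of $\xi\in\Lambda$ minimizing $\xi(x)$.

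Let $\tau$ be a face of $\Pi$ meeting $\K$, with integral generators $v_1,\dots,v_m$. If $x$ lies in the relative interior of $\tau$ and $\xi\in\Lambda(x)$, then $(\xi(v_1),\dots,\xi(v_m))$ is minimal, for the product order, among the vectors in $\Z_{\geq 0}^m$ obtained from $\Lambda$ in this way. By Dickson's lemma there are finitely many minimal vectors. Since $\sum v_i\in\K$, each comes from finitely many $\xi$. Therefore $\bigcup_{x\in\Pi\cap\K}\Lambda(x)$ is finite.

Every $\gamma\in S$ carries some element of this finite set to another. The stabilizer of $\xi\in\Lambda$ is finite, as it preserves a lattice and the compact convex body $\overline{\K}\cap\{\xi\leq1\}$. Hence $S$ is finite.
\end{proof}

\section{Geometry of the Hodge metric}\label{sec:metric}

For $x\in\Nef(X')\cap\K$ and $\beta\in N^1(X)_\R$, set
\begin{equation}\label{eq:metric}
\|\beta\|_x^2=g_x(\beta,\beta)=n^2\left(\frac{\beta\cdot x^{n-1}}{x^n}\right)^2-n(n-1)\frac{\beta^2\cdot x^{n-2}}{x^n}.
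\end{equation}
This is the Hessian of $-\log x^n$. By the Hodge index theorem it is positive definite on $\Amp(X')$, hence positive semidefinite on the whole chamber.

A segment $x(t)$ in $\K$ is a finite union of segments contained in chambers. On each of them the squared speed is $-\frac{d^2}{dt^2}\log\vol(x(t))$, so its length is unambiguous even if it lies in a wall. Let $d(x,y)$ be the infimum of the lengths of polygonal paths in $\K$ from $x$ to $y$.

Dilations are isometries and $g_x(x,\cdot)=d\log\vol$. Thus $\K$ is the metric product of $\K_1$ and a line, and $d$ restricts to the intrinsic distance on $\K_1$. We give $\K_1$ the Riemannian measure on the open chambers, the walls having measure zero. Both $d$ and this measure are $\Gamma$-invariant. Fix $x_0\in\K_1$. Then $V(R)$ is the measure of the image in $\M$ of $\{x\in\K_1\mid d(x_0,x)\leq R\}$.

\begin{lemma}\label{lem:lip}
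\begin{enumerate}
\item For $A\in\K$, the function $\psi_A=\log(\partial_A\log\vol)$ is $1$-Lipschitz on $\K$.
\item For $x,y\in\K_1$ we have $d(x,y)\leq2\log\vol(x+y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\in\overline{\K}$. It is a limit of movable classes, so $A^2\cdot x^{n-2}\geq0$ for $x$ nef on a model. By \eqref{eq:metric},
\begin{equation}\label{eq:normA}
\|A\|_x\leq n\frac{A\cdot x^{n-1}}{x^n}=\partial_A\log\vol(x).
\end{equation}

For (1), the class $A$ is big, so $\partial_A\log\vol$ is positive and continuous on $\K$. On a chamber,
\[
d\psi_A(\beta)=-\frac{g_x(A,\beta)}{\partial_A\log\vol(x)}.
\]
By the Cauchy-Schwarz inequality and \eqref{eq:normA}, this has absolute value at most $\|\beta\|_x$.

For (2), by \eqref{eq:normA} the segment $x+ty$, $0\leq t\leq 1$, has speed at most $\frac{d}{dt}\log\vol(x+ty)$. Its length is therefore at most $\log\vol(x+y)$. The same holds for the segment from $y$ to $x+y$.
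\end{proof}

Now let $D_1,\dots,D_m$ be nonzero semiample classes on a model $X'$ whose sum is big. Let $f_j\colon X'\to Z_j$ be the contraction defined by $D_1+\cdots+D_j$. Put $\nu_j=\dim Z_j$ and $\nu_0=0$, so that $1\leq\nu_1\leq\cdots\leq\nu_m=n$. The classes $D_1,\dots,D_j$ lie in $N^1(Z_j)_\R$, and $f_j$ factors through $f_{j+1}$. For
\begin{equation}\label{eq:sector}
x=\sum_{i=1}^m x_iD_i,\qquad x_1\geq\cdots\geq x_m>0,
\end{equation}
set
\[
s_j=\log(x_j/x_{j+1})\quad(1\leq j<m),\qquad \mu(x)=\prod_{j=1}^m x_j^{\nu_j-\nu_{j-1}}.
\]
The following lemma is an elementary case of the description of positive multidegrees in \cite{C+20}.

\begin{lemma}\label{lem:monomial}
We have $\prod_jD_j^{\nu_j-\nu_{j-1}}>0$. If $e_1+\cdots+e_m=n$ and $\prod_j D_j^{e_j}\neq0$, then the integers $\delta_j=\nu_j-(e_1+\cdots+e_j)$ are nonnegative, and
\[
\prod_jx_j^{e_j}=\mu(x)\exp\Bigl(-\sum_{j<m}\delta_js_j\Bigr).
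\]
In particular $x^n\asymp\mu(x)$ on \eqref{eq:sector}.
\end{lemma}

\begin{proof}
On a general fiber of $f_{j-1}$, the class $D_j$ agrees with $D_1+\cdots+D_j$, and so defines a morphism with image of dimension $\nu_j-\nu_{j-1}$. By induction, $\prod_{i\leq j}D_i^{\nu_i-\nu_{i-1}}$ is numerically a positive multiple of a general fiber of $f_j$. Taking $j=m$ gives the first claim.

A product of more than $\nu_j$ classes from $Z_j$ vanishes, so $\delta_j\geq0$. The displayed formula is summation by parts. The last claim follows by expanding $x^n$, all of whose terms are nonnegative.
\end{proof}

\begin{proposition}\label{prop:distance}
There is a constant $C$ with the following property. Let $x\in\K_1$ be as in \eqref{eq:sector}, and suppose that $d(x,\gamma x_0)\leq R$ for some $\gamma\in\Gamma$. Then $s_j\leq C(R+1)$ for every $j$ with $\nu_j<n$.
\end{proposition}

\begin{proof}
Let $k$ be the first index with $\nu_k=n$. Delete one factor $D_k$ from the product $\prod_jD_j^{\nu_j-\nu_{j-1}}$, and call the resulting curve class $\ell$. It is a nonzero product of nef rational classes. Hence it is positive on big divisors, and its values on integral Weil divisors have bounded denominators.

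Fix an integral class $H\in\K$ and put $A=\gamma H$. Then $A\cdot\ell\gtrsim1$, with a constant independent of $\gamma$. All terms in the expansion of $A\cdot x^{n-1}$ are nonnegative, and $\mu(x)\asymp x^n=1$. Therefore
\[
A\cdot x^{n-1}\geq\frac{\mu(x)}{x_k}\,A\cdot\ell\gtrsim\frac1{x_k}.
\]
On the other hand, $\psi_A(\gamma x_0)=\psi_H(x_0)$. So Lemma \ref{lem:lip} (1) gives $A\cdot x^{n-1}\lesssim e^R$, and thus $x_k\gtrsim e^{-R}$.

From $1\asymp\mu(x)\geq x_1x_k^{n-1}$ we obtain $x_1/x_k\lesssim e^{nR}$. This bounds $s_1+\cdots+s_{k-1}$, as required.
\end{proof}

\section{Volume growth}\label{sec:growth}

Suppose that $D_1,\dots,D_\rho$ is a basis of $N^1(X)_\R$ consisting of classes nef on one model. For $x=\sum x_iD_i$ with all $x_i>0$, let
\[
G(x)=\bigl(g_x(x_iD_i,x_jD_j)\bigr)_{i,j}.
\]
This is the matrix of $g$ in the coordinates $\log x_i$, and it depends only on $s=(s_1,\dots,s_{\rho-1})$, where $s_j=\log(x_j/x_{j+1})$. The change of coordinates from $(\log x_i)_i$ to $(s,\frac1n\log\vol)$ has Jacobian $\pm1$, and the gradient of $\frac1n\log\vol$ has norm $n^{-1/2}$. Hence the measure on $\K_1$ is
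\begin{equation}\label{eq:measure}
n^{-1/2}\sqrt{\det G}\ ds_1\cdots ds_{\rho-1}.
\end{equation}

\subsection{The upper bound}

Assume in addition that the $D_i$ are semiample, and keep the notation of \eqref{eq:sector} with $m=\rho$. For $j<\rho$, the space $W_{f_j}$ contains $D_1,\dots,D_j$. We call $j$ a \emph{flat index} if these classes span $W_{f_j}$.

If $j$ is flat, then $f_j$ is not birational and $W_{f_j}=N^1(Z_j)_\R$, so $f_j$ is split. If $\nu_j=\nu_{j'}$, then $f_j$ and $f_{j'}$ have the same general fibers, so $j$ and $j'$ cannot be distinct flat indices. Thus the flat indices give a tower \eqref{eq:tower}, and there are at most $r$ of them.

The key point is that the density decays exponentially in each of the other directions.

\begin{lemma}\label{lem:decay}
On \eqref{eq:sector} we have
\[
\sqrt{\det G}\lesssim\exp\Bigl(-\frac1{2\rho}\sum_{j<\rho,\ j\text{ not flat}}s_j\Bigr).
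\]
\end{lemma}

\begin{proof}
By \eqref{eq:normA}, $\|x_iD_i\|_x\leq n$ for all $i$. Hadamard's inequality gives $\det G\lesssim1$. It is therefore enough to show that $\det G\lesssim e^{-s_j}$ for each $j<\rho$ that is not flat.

For such $j$, there is a class
\[
\beta=D_l+\sum_{j<i<l}c_iD_i\in W_{f_j}
\]
with $l>j$. Replacing the vector $x_lD_l$ by $x_l\beta$ is a change of basis of determinant one. By Hadamard's inequality again, $\det G\lesssim\|x_l\beta\|_x^2$.

Write $x=x'+x''$, where $x'=\sum_{i\leq j}x_iD_i$. The class $x'$ is the pullback of an ample class on $Z_j$. So $(x')^{\nu_j}$ is numerically a multiple of a general fiber of $f_j$, and $\beta\cdot(x')^{\nu_j}\equiv0$. For $p=1,2$, it follows that $(x_l\beta)^p\cdot x^{n-p}$ is a linear combination, with fixed coefficients, of the numbers
\[
(x_l\beta)^p\cdot(x')^q\cdot(x'')^{n-p-q},\qquad q\leq\nu_j-1.
\]
Since $x_l\leq x_i$ for $i\leq l$, the class $x_l\beta$ is a combination of the $x_iD_i$, $i>j$, with bounded coefficients. Each of the numbers above is thus bounded in absolute value by a constant times $(x')^q\cdot(x'')^{n-q}$. Every monomial occurring in this product has $\delta_j\geq1$. By Lemma \ref{lem:monomial},
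\[
\bigl|(x_l\beta)^p\cdot x^{n-p}\bigr|\lesssim e^{-s_j}x^n\qquad(p=1,2).
\]
Now \eqref{eq:metric} gives $\|x_l\beta\|_x^2\lesssim e^{-s_j}$.
\end{proof}

\begin{proposition}\label{prop:upper}
If there is a semiample covering, then $V(R)\lesssim R^r$ for $R\geq1$.
\end{proposition}

\begin{proof}
Triangulate the cones of the covering, and discard those of dimension less than $\rho$, whose translates have measure zero. Divide each remaining cone into $\rho!$ sectors of the form \eqref{eq:sector}. Then $V(R)$ is at most the sum, over these finitely many sectors, of the measure of the set of $x\in\K_1$ in the sector that lie within distance $R$ of a point of $\Gamma x_0$.

On this set, Proposition \ref{prop:distance} gives $0\leq s_j\leq C(R+1)$ for each flat index $j$. By \eqref{eq:measure} and Lemma \ref{lem:decay}, the integral over the remaining variables is bounded independently of the flat ones. As there are at most $r$ flat indices, the result follows.
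\end{proof}

\subsection{The lower bound}

Fix a tower \eqref{eq:tower} of length $r$. Put $Y_{r+1}=X'$, and let $Y_0$ be a point. For $1\leq k\leq r+1$, let $F_k$ be a general fiber of $Y_k\to Y_{k-1}$, and let $d_k=\dim F_k\geq1$.

Choose rational ample classes on $Y_k$ forming a basis of a complement $E_k$ of $N^1(Y_{k-1})_\R$ in $N^1(Y_k)_\R$. Listing these blocks in the order $k=1,\dots,r+1$ gives a basis $D_1,\dots,D_\rho$ of $N^1(X)_\R$.

\begin{lemma}\label{lem:inject}
The restriction $E_k\to N^1(F_k)_\R$ is injective.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k>1$, a class in the kernel is numerically trivial on a general fiber of $X'\to Y_{k-1}$. This contraction is split, so the class lies in $N^1(Y_{k-1})_\R\cap E_k=0$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $V(R)\gtrsim R^r$ for $R\gg0$.
\end{proposition}

\begin{proof}
Consider the classes
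\[
x=\sum_{k=1}^{r+1}\tau_ky_k,\qquad \tau_1\geq\cdots\geq\tau_{r+1}=1,
\]
where $y_k\in E_k$ has all its coordinates in $[1,2]$. They are ample on $X'$. Put $t_k=\log(\tau_k/\tau_{k+1})$.

Regard $x^n/\prod_k\tau_k^{d_k}$ as a polynomial in $(y_1,\dots,y_{r+1})$. As in Lemma \ref{lem:monomial}, when $\min_k t_k\to\infty$ it converges to a positive multiple of
\[
y_1^{d_1}\cdots y_{r+1}^{d_{r+1}}=\prod_{k}\bigl(y_k|_{F_k}\bigr)^{d_k}.
\]
By Lemma \ref{lem:inject} and the Hodge index theorem on the $F_k$, the Hessian of minus the logarithm of this limit is positive definite on our compact box. Hence there is $t_0$ such that $\det G(x)\gtrsim1$ whenever all $t_k\geq t_0$.

Let $\Omega_L\subset\K_1$ be the radial projection of the set of these $x$ with $t_0\leq t_k\leq L$ for all $k$. In the coordinates $s$, the $r$ variables between consecutive blocks range over intervals of length $L-O(1)$. The other variables range over a fixed set with nonempty interior. By \eqref{eq:measure}, the measure of $\Omega_L$ is $\gtrsim L^r$ for $L\gg0$.

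For these $x$ we have $\vol(x)\gtrsim1$, and the coordinates of $x$ are at most $2e^{rL}$. Lemma \ref{lem:lip} (2) shows that $\Omega_L$ lies within distance $C(L+1)$ of $x_0$. Finally, $\Omega_L$ lies in the rational polyhedral cone generated by the $D_i$. By Lemma \ref{lem:siegel}, the fibers of $\Omega_L\to\M$ have cardinality bounded independently of $L$. Taking $L=R/C-1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:lower}. Part (2) follows from it together with Propositions \ref{prop:cover} and \ref{prop:upper}. If $r=n-1$, then every $F_k$ is a curve. Lemma \ref{lem:inject} then gives $\dim E_k=1$ for all $k$, so $\rho=n$. This proves (3).
\end{proof}

\begin{example}\label{ex}
(1) A K3 surface has a split contraction exactly when it has Picard number two and a genus one fibration. For $\rho\geq3$ we recover the fact that $\M$ has finite hyperbolic volume.

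(2) Let $X\subset(\PP^1)^4$ be a general hypersurface of multidegree $(2,2,2,2)$, in case (M). By \cite{CO15}, the nef cone is spanned by the four hyperplane classes, and its $\Bir(X)$-translates cover $\K$. The projections to $\PP^1$ are split, since $4=1+3$. The projections to $\PP^1\times\PP^1$ are not, since $4\neq2+1$. So $r=1$, and the three-dimensional space $\M$ has linear volume growth.

(3) A general Calabi-Yau Weierstrass threefold over $\PP^1\times\PP^1$ has $\rho=3$. Its maps to $\PP^1\times\PP^1$ and to $\PP^1$ are both split. So $r=2$, and the exponent $\rho-1$ in Conjecture \ref{conj} cannot be lowered for $\rho=3$.
\end{example}

\section{Counting polarizations}\label{sec:count}

We follow Shintani's method \cite{Shi76} of splitting a Dirichlet series along simplicial cones. Two analytic results are used.

\begin{theorem}[\cite{Sar84}]\label{thm:sargos}
Let $P\in\R[x_1,\dots,x_m]$ have nonnegative coefficients, and suppose that $P(x)\to\infty$ as $|x|\to\infty$ in $[1,\infty)^m$. Then $\sum_{x\in\Z_{>0}^m}P(x)^{-z}$ converges for $\operatorname{Re}z\gg0$. It extends meromorphically to $\C$, and all its poles are real.
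\end{theorem}

\begin{theorem}[\cite{Del54}]\label{thm:delange}
Let $\sum_\lambda c_\lambda\lambda^{-z}$, with $c_\lambda\geq0$, converge for $\operatorname{Re}z>a>0$. Suppose that it extends meromorphically across the line $\operatorname{Re}z=a$, and that its only pole on this line is a pole of order $b$ at $a$. Then $\sum_{\lambda\leq B}c_\lambda\sim c'B^a(\log B)^{b-1}$ for some $c'>0$.
\end{theorem}

\begin{lemma}\label{lem:sectorcount}
In the notation of \eqref{eq:sector}, put $a'=\max_{1\leq j\leq m}j/\nu_j$, and let $b'$ be the number of indices attaining this maximum. The set
\[
\Bigl\{x_1\geq\cdots\geq x_m\geq1\ \Big|\ \bigl(\textstyle\sum x_iD_i\bigr)^n\leq B\Bigr\}
\]
has Lebesgue measure $\asymp B^{a'}(\log B)^{b'-1}$ for $B\gg0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:monomial} we may replace the volume polynomial by $\mu$. Put $s_m=\log x_m$. Then $\log\mu=\sum\nu_js_j$ and $dx=\exp(\sum js_j)\,ds$. With $u_j=\nu_js_j$, the measure is a constant multiple of
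\[
\int_{u\geq0,\ \sum u_j\leq\log B}\exp\Bigl(a'\sum_j u_j-\sum_j\bigl(a'-j/\nu_j\bigr)u_j\Bigr)\,du.
\]
For large $t$, the slice $\sum u_j=t$ contributes $\asymp e^{a't}t^{b'-1}$. Integrating over $t\leq\log B$ gives the claim.
\end{proof}

The volume polynomial changes by a factor of at most $2^n$ on each unit cube in $[1,\infty)^m$. Summing Lemma \ref{lem:sectorcount} over all orderings of the $D_i$ therefore gives the order of magnitude of the number of $x\in\Z_{>0}^m$ with $(\sum x_iD_i)^n\leq B$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
\emph{Step 1. Reduction to simplicial cones.} Let $\Sigma$ be the union of the cones of a semiample covering, which exists by Proposition \ref{prop:cover}. Apply Lemma \ref{lem:siegel} to the convex cone generated by $\Sigma$, and let $S$ be the resulting finite set. The orbit of $x\in\Sigma\cap\K$ meets $\Sigma$ in exactly $1/w(x)$ points, where
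\[
w(x)=\frac{\#\{\gamma\in S\mid\gamma x=x\}}{\#\{\gamma\in S\mid\gamma x\in\Sigma\}}.
\]
The function $w$ is determined by finitely many rational linear conditions. After a regular subdivision, $\Sigma\cap\K$ is a finite disjoint union of relatively open cones $\sigma$ with two properties. Each $\sigma$ is generated by part of a lattice basis consisting of classes semiample on one model, and $w$ has a constant value $w_\sigma>0$ on $\sigma$. Thus
\begin{equation}\label{eq:N}
N(B)=\sum_\sigma w_\sigma\,\#\{x\in\sigma\text{ integral}\mid\vol(x)\leq B\}.
\end{equation}

\emph{Step 2. The order of magnitude.} Fix an ordering $D_1,\dots,D_m$ of the generators of some $\sigma$. The first $j$ of them are linearly independent in $N^1(Z_j)_\R$, so
\[
j/\nu_j\leq\rho(Z_j)/\dim Z_j\leq a.
\]
If $j/\nu_j=a$, then $\rho(Z_j)=j$ and $Z_j$ attains the maximum defining $a$. There are therefore at most $b$ such indices. Lemma \ref{lem:sectorcount} gives $N(B)\lesssim B^a(\log B)^{b-1}$.

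Conversely, take a tower $X'\to Y_b\to\cdots\to Y_1$ as in the definition of $b$. Choose a basis $D_1,\dots,D_\rho$ of $N^1(X)_\R$ by successively adding integral ample classes from $Y_1,\dots,Y_b,X'$, so that the first $\rho(Y_i)$ classes span $N^1(Y_i)_\R$. Then $j/\nu_j=a$ for the $b$ indices $j=\rho(Y_i)$. By Lemma \ref{lem:sectorcount}, the open cone generated by the $D_i$ contains $\gtrsim B^a(\log B)^{b-1}$ integral classes of volume at most $B$. By Lemma \ref{lem:siegel}, each orbit contains a bounded number of them. Hence
\begin{equation}\label{eq:order}
N(B)\asymp B^a(\log B)^{b-1}.
\end{equation}

\emph{Step 3. The asymptotic formula.} Let $\zeta(z)=\sum\vol(x)^{-z}$, summed over the orbits of integral classes in $\K$. By \eqref{eq:N}, it is a finite linear combination of series as in Theorem \ref{thm:sargos}. The growth condition there holds because $\mu(x)\geq x_1$ when $x_1\geq\cdots\geq x_m\geq1$. So $\zeta$ is meromorphic with real poles.

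By \eqref{eq:order} and partial summation, $\zeta$ converges for $\operatorname{Re}z>a$, and $\zeta(z)\asymp(z-a)^{-b}$ as $z\to a^+$. Its pole at $a$ thus has order $b$, and Theorem \ref{thm:delange} applies.
\end{proof}

\begin{example}
A K3 surface of Picard number $\rho\geq3$ has $(a,b)=(\rho/2,1)$. One of Picard number two with a genus one fibration has $(a,b)=(1,2)$. The threefold in Example \ref{ex} (2) has $(a,b)=(4/3,1)$.
\end{example}

\begin{remark}\label{rmk}
The hypotheses of Theorem \ref{thm:main} (2) and Theorem \ref{thm:count} were used only to obtain a semiample covering. In particular, both conclusions hold unconditionally for abelian varieties, by \cite{PS12} and the numerical semiampleness of their nef divisors.
\end{remark}

\section{Calabi-Yau zero loci}\label{sec:zero}

We use the following theorem of F.~Xu.

\begin{theorem}[{\cite[Theorem 1.3]{Xu26}}]\label{thm:xu}
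Assume that good minimal models exist in dimension $d$. Then the cone conjecture, for both the ample and the movable cone, holds for every rationally connected $\Q$-factorial klt Calabi-Yau pair of dimension $d$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Remark \ref{rmk} and Proposition \ref{prop:cover}, it suffices to find a polyhedral cone in $\Eff(X)$ whose translates under $\PsAut(X)$ cover the interior of $\Mov(X)$.

Let $e$ be the rank of $E$ and let $h=h^0(T,E)$. Then $h>e$, because $X\neq\emptyset$. Consider the universal zero locus
\[
U=\{(t,[s])\mid s(t)=0\}\subset T\times\PP^{h-1},\qquad p\colon U\to\PP^{h-1}.
\]
It is a projective bundle over $T$. So it is rationally connected and $\Q$-factorial, with canonical singularities. The morphism $p$ is surjective with connected fibers, and $\omega_U^{-1}\simeq p^*\mathcal O(h-e)$ by adjunction.

Take $q\gg0$ and a general hypersurface $D\subset\PP^{h-1}$ of degree $q(h-e)$. It has no nontrivial projective automorphism. With $\Theta=\frac1qp^*D$, the pair $(U,\Theta)$ is klt Calabi-Yau. By Theorem \ref{thm:xu}, there is a rational polyhedral cone $\Pi\subset\Eff(U)$ with
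\[
\PsAut(U,\Theta)\cdot\Pi\supset\Mov(U).
\]

Since $\PP^{h-1}$ is the anticanonical model of $U$, every element of $\PsAut(U,\Theta)$ induces an automorphism of $\PP^{h-1}$. This automorphism preserves $D$, so it is the identity. Hence $\PsAut(U,\Theta)$ acts by pseudo-automorphisms on the geometric generic fiber $\bar X$ of $p$. The restriction
\[
\operatorname{res}\colon N^1(U)_\R\to N^1(\bar X)_\R
\]
is equivariant and sends effective classes to effective classes.

All our data, including divisors spanning $N^1(T)_\R$, are defined over a countable subfield of $\C$. The very general fiber $X$ is identified with $\bar X$ by an isomorphism of ground fields fixing this subfield \cite[Lemma 2.1]{Via13}. This identifies their cones and their pseudo-automorphism groups. In particular, $N^1(\bar X)_\R$ is spanned by classes from $T$, and $\operatorname{res}$ is surjective.

Let $x$ be a rational class in the interior of $\Mov(\bar X)$, and write $x=\operatorname{res}(L)$ for a $\Q$-divisor $L$ on $U$. Some multiple of $L$ has no fixed component on $\bar X$. By flat base change, the same holds on the generic fiber of $p$. Choose finitely many sections there with no common divisor. They define a linear system on $U$ whose mobile part restricts to a positive multiple of $x$. Hence $x\in\operatorname{res}(\Mov(U))$.

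By convexity, $\operatorname{res}(\Mov(U))$ contains the whole interior of $\Mov(\bar X)$. Therefore $\operatorname{res}(\Pi)$ is the required polyhedral cone. The last assertion of the theorem follows from $r\leq\rho-1$.
\end{proof}

The lower bound in Theorem \ref{thm:main} holds without the cone conjecture, which suggests asking for a converse.

\begin{question}
Suppose that $V(R)=O(R^r)$ and that good minimal models exist in dimension $n$. Does the cone conjecture hold for $\K$?
\end{question}

\end{document}
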